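# The moment problem on planar semialgebraic sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which closed semialgebraic subsets of the plane carry an indeterminate measure. For planar sets that are regular at infinity, we also reduce the strong moment property to curves. This closes the gap between Schmüdgen's fibre theorem and Scheiderer's stability obstruction. In particular, the moment problem on the Mondal–Netzer set is uniquely solvable, although every polynomial bounded on that set is constant. The proof replaces bounded polynomials by transcendental functions on a partial compactification of $\mathbb C^2$.

## 1. Introduction

Measures are positive and have all moments finite, unless they are called signed. A closed set $K\subset\mathbb R^d$ is a *set of determinacy* if any two measures on $K$ with the same moments are equal.

A finitely generated preordering $T\subset\mathbb R[x_1,\dots,x_d]$ describes the set $K_T=\{\tau\ge0\text{ for all }\tau\in T\}$. It has the *strong moment property* (SMP) if every linear functional that is nonnegative on $T$ is given by a measure on $K_T$.

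Let $B_n(K)$ be the space of polynomial functions on $K$ that are $O((1+|x|)^n)$. Call $K$ *stable* if it is infinite and every $B_n(K)$ is finite-dimensional. Let $K_{\rm reg}$ be the closure of the interior of $K$. Call $K$ *regular at infinity* if $K\setminus K_{\rm reg}$ is bounded.

### Previous results

**Uniqueness.** Putinar and Scheiderer [PSc] proved that $K$ is a set of determinacy if its bounded polynomials separate points. This covers the *virtually compact* subsets of an irreducible curve, namely those whose closure misses some real or nonreal place at infinity. They constructed indeterminate measures on a subclass of the other subsets of curves. Putinar and Schmüdgen [PSm, §8] reduced determinacy to the fibres of bounded polynomials. Kimsey and Putinar [KP] gave variational criteria for an individual measure. I know of no earlier characterization of sets of determinacy in dimension two.

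**Existence.** The main general results are the following.

* **Compact case** [Sm1]. In a finitely generated real algebra, if $K_T$ is compact, then $T$ contains every element that is positive on $K_T$, and $T$ has SMP.
* **Fibre theorem** [Sm2]. If $p_1,\dots,p_l$ are bounded on $K_T$ and every $T+(p_1-\lambda_1,\dots,p_l-\lambda_l)$ has SMP, then so does $T$.
* **Stability obstruction** [Sc2, Theorem 5.4]. If $\dim K_T\ge2$ and the elements of $T$ have representations with degree bounds, then SMP fails.

Mondal and Netzer [MN, §3] showed that these results leave a gap, already for regular planar sets. Their basic closed set

$$S=\{x\ge1,\ 1\le x^3y+x^6-x\le2\}\cup\{x\ge1,\ 1\le x^3y-x^6-x\le2\}$$

has $B_0(S)=\mathbb R$ and $\dim B_1(S)=\infty$. They left its moment problem open, remarking that such sets "seem to call for completely new methods".

### New results

**Theorem 1.** *For a closed semialgebraic set $K\subset\mathbb R^2$, the following are equivalent.*

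1. *$K$ is not a set of determinacy.*
2. *$K$ contains a stable closed semialgebraic subset.*
3. *Either $K_{\rm reg}$ is stable, or $K\cap\Gamma$ is not virtually compact for some irreducible algebraic curve $\Gamma$.*

*If these conditions fail, then for every measure $\mu$ on $K$ the polynomials are dense in $L^p(\mu)$ for $1\le p<\infty$, and $\mu$ is determinate among all measures on $\mathbb R^2$.*

By Lemma 5, stability of $K_{\rm reg}$ amounts to negative definiteness of an explicit intersection matrix.

**Theorem 2.** *Let $T\subset\mathbb R[x,y]$ be a finitely generated preordering with $K_T$ regular at infinity. Then $T$ has SMP if and only if $K_T$ is not stable and $T+(q)$ has SMP for every nonzero polynomial $q$.*

So stability is the only two-dimensional obstruction. The remaining condition is the moment problem on curves, which is studied in [Sc1, Pl].

**Corollary 3 (uniqueness implies existence).** *If $K\subset\mathbb R^2$ is regular at infinity and is a set of determinacy, then every finitely generated preordering describing $K$ has SMP.*

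**Corollary 4.** *Every measure on the Mondal–Netzer set $S$ is determinate, and every finitely generated preordering describing $S$ has SMP.*

Section 8 shows that the equivalence of 1 and 2 in Theorem 1 fails in higher dimensions.

### Method and analytic tools

A set in the gap is relatively compact in the complement $U$ of a divisor $E$ with $E^2=0$. We prove that $U$ is strongly pseudoconvex, although all its algebraic regular functions are constant (§3). This is modelled on Ueda's theorem for smooth curves [U], which was extended to certain reduced singular curves in [Ko, KU]. Our divisor is nonreduced, and we give a direct proof. We then show that $T$-positive functionals are automatically continuous for locally uniform convergence on $U$ (§5).

We use three standard theorems. In the first two, $(M,\omega)$ is a projective manifold, and the line bundle has a possibly singular metric of curvature at least $A_0\omega$. The constants $A_0$ and $C$ do not depend on the bundle or the metric.

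* **(H)** (Hörmander, Demailly [D].) A $\bar\partial$-closed bundle-valued $L^2$ form $f$ of type $(0,1)$ equals $\bar\partial u$ with $\|u\|\le C\|f\|$.
* **(OT)** (Ohsawa–Takegoshi, in the form [Hi, Theorem 1.4].) A holomorphic $L^2$ section on a fixed closed submanifold extends to $M$, with its $L^2$ norm multiplied by at most $C$.
* **(AG)** (Andreotti–Grauert [AG].) If a complex manifold has a smooth exhaustion that is strictly plurisubharmonic off a compact set, then $H^1$ of every coherent sheaf on it is finite-dimensional.

## 2. The boundary at infinity

Let $K\subset\mathbb R^2$ be closed, regular at infinity, and described by sign conditions on nonzero polynomials $\tau_i$. When $K=K_T$, take the $\tau_i$ to be generators of $T$.

As in [PlS], blow up $\mathbb P^2$ over $\mathbb R$, at points at infinity, until the boundary and the curves $\tau_i=0$ have simple normal crossings near the boundary. Call the resulting surface $X$, and let $\overline K$ be the closure of $K$ in $X$.

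The boundary $X\setminus\mathbb C^2$ is a tree of smooth rational curves, and it is the support of a real effective ample divisor. Conjugation fixes a vertex of this tree, so the components through a real point are real. Near a real boundary point, each $\tau_i$ is a unit times a Laurent monomial in real coordinates $z_1,z_2$.

Let $\Delta$ be the union of the boundary components that are disjoint from $\overline K$.

**Lemma 5.** *One of the following holds.*

* **(I)** *The intersection form on $\Delta$ is negative definite, and $K$ is stable.*
* **(II)** *Some nonconstant polynomial is bounded on $K$.*
* **(III)** *There is a real effective divisor $E=\sum m_iE_i$ with connected support in $\Delta$ such that $\gcd(m_i)=1$, $E\cdot E_i=0$ for all $i$, and $h^0(X,E)=1$.*

*In cases (II) and (III), $K$ is not stable.*

*Proof.* By regularity, $K$ contains an open coordinate quadrant at each boundary point of $\overline K$. So the poles of any $f\in B_n(K)$ outside $\Delta$ are bounded by a fixed effective divisor $D_n$. Let $P$ be the polar divisor of $f$ along $\Delta$. From $P\cdot\operatorname{div}f=0$ we get $-P^2\le P\cdot D_n$. If the form is negative definite, this bounds $P$. In that case $K$ is also unbounded, since $\Delta$ is not the whole boundary. Thus (I) holds.

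Suppose the form is not negative definite and (II) fails. Then $h^0(D)=1$ for every effective $D$ supported on $\Delta$, so $D^2\le0$ by Riemann–Roch. Replacing the coefficients of a divisor by their absolute values does not decrease its square. Hence the form is negative semidefinite, and some effective $E\ne0$ has $E^2=0$.

We may take $E$ connected and primitive. Semidefiniteness gives $E\cdot E_i=0$ and $E\cdot\overline E=0$, where $\overline E$ is the conjugate divisor. By the Hodge index theorem, $E$ and $\overline E$ are numerically equivalent. They are therefore linearly equivalent, since $X$ is rational, and equal, since $h^0(E)=1$. This is (III).

A bounded set is never stable. If $K$ is unbounded, it has interior points. Then $\dim B_0(K)=\infty$ in case (II). In case (III), let $H$ be an ample boundary divisor. For large $N$, Riemann–Roch gives

$$h^0(X,NH+kE)\to\infty\qquad(k\to\infty).\tag{1}$$

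All these sections are polynomials with a common order of growth on $K$. ∎

In §§3–6 we assume (III) and put $U=X\setminus E$. Then $\overline K$ is a compact subset of $U$.

## 3. Pseudoconvexity

Fix a Kähler form $\omega$ on $X$, and put $d^c=i(\bar\partial-\partial)$. Write $|s_D|$ for a smooth norm of the canonical section of a divisor $D$.

**Proposition 6.** *There are smooth real functions $\rho,\psi$ on $U$ and constants $0<b<c$ such that $\psi$ is bounded, $\omega':=\omega+dd^c\psi>0$, and:*

1. *$\rho=-\log|s_E|+O(1)$ and $|d\rho|_\omega\le Ce^\rho$;*
2. *$dd^c\rho+b\,d\rho\wedge d^c\rho>0$ on $\{\rho>-1\}$;*
3. *$dd^c\rho+\mu\,d\rho\wedge d^c\rho\ge-C\mu^{-1}e^{-c\rho}\omega'$ for all $0<\mu\le c$.*

*Proof.* Normalize $\ell_i=-\log|s_{E_i}|\ge1$, and put $\omega_{\log}=\omega+\sum d\ell_i\wedge d^c\ell_i$. In this proof, lengths and derivatives refer to $\omega_{\log}$. Equivalently, we use $\log z_i$ as a coordinate wherever $z_i=0$ is a component of $E$.

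We write $O[\alpha]$ for a tensor near $E$ which, together with each of its derivatives, is $O(|s_E|^{\alpha-\varepsilon})$ for every $\varepsilon>0$.

Let $\psi$ be a small positive multiple of $\sum1/\ell_i$. Since $dd^c(1/\ell)=2\ell^{-3}d\ell\wedge d^c\ell-\ell^{-2}dd^c\ell$, we have

$$\omega'\ge C^{-1}\Big(\sum\ell_i\Big)^{-3}\omega_{\log}.\tag{2}$$

**Step 1: the first obstruction.** The bundle $\mathcal O(E)$ is trivial on the reduced tree $E_{\rm red}$, because it has degree zero on every component. It is not trivial on the scheme $E$, because $H^1(X,\mathcal O)=0$ and $h^0(E)=1$ give $H^0(\mathcal O_E(E))=0$. So there is a largest $a\in(0,1)$ such that it is trivial on the scheme $\lceil aE\rceil$. For $a'$ slightly larger than $a$,

$$\lceil a'E\rceil=\lceil aE\rceil+Z,\qquad Z=\sum_{am_i\in\mathbb Z}E_i.$$

Choose local equations $w_j$ of $E$ with $w_j/w_k=\exp f_{jk}$ and $f_{jk}\in\mathcal O(-\lceil aE\rceil)$. By maximality of $a$, the class

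$$[f_{jk}]\in H^1\big(Z,\mathcal O_Z(-\lceil aE\rceil)\big)$$

is nonzero.

We use finitely many polydisc charts, with all data defined near their closures. On an *ordinary chart*, whose closure contains no node, $w_j=z_1^m$. The remaining *node charts* are pairwise disjoint, and on them $w_j=z_1^{m_1}z_2^{m_2}$.

Take a partition of unity $\chi_j$ and put $f_j=\sum_k\chi_kf_{jk}$. Then $t=w_je^{-f_j}$ is a well-defined smooth function near $E$. Write

$$\zeta=-\log t=r+i\theta,\qquad \beta=\bar\partial\zeta=\bar\partial f_j,\qquad \gamma_0=d^cr-d\theta=i(\beta-\bar\beta).$$

We have $f_j=O[a]$. The form $\beta$ is supported in the ordinary charts. There, for some $0<\delta<a$,

$$\beta=z_1^{am}\,\bar\partial f_j^0(z_2)+O[a+\delta].\tag{3}$$

The leading term is absent if $am\notin\mathbb Z$. The leading terms form a Dolbeault representative of $[f_{jk}]$ supported away from the nodes.

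**Step 2: the fibres.** For large $r$, the map $t$ is a proper submersion onto a punctured disc. Its total space is connected, and a small loop around $E_i$ maps to a loop of degree $m_i$. Since $\gcd(m_i)=1$, the fibres $F$ are connected.

In logarithmic coordinates, $F$ is $O[a]$-close to affine complex lines. So the fibres have uniformly bounded geometry and area $O(r)$, and their parts in the ordinary charts have bounded area. Orient them by these complex lines. Let $*$ be their Hodge star, and let $J$ be the complex structure of $X$. For a one-form $\alpha=O[\nu]$,

$$(-\alpha\circ J)|_F=*(\alpha|_F)+O[\nu+a].\tag{4}$$

We use the following fact repeatedly.

> If a fibrewise two-form $\sigma=O[\nu]$ has zero integral on every fibre, then the mean-zero solution of $d{*}dh=\sigma$ is $O[\nu]$.

Indeed, a connected fibre is covered by $O(r)$ uniformly controlled balls, so its Poincaré constant is polynomial in $r$. Local elliptic estimates then bound $h$ and its vertical derivatives. For the other derivatives, differentiate the equation and the normalization along bounded lifts of $\partial_r$ and $\partial_\theta$, and use induction.

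Write $\alpha^{\rm har}$ for the harmonic part of a fibrewise one-form. It follows that $\alpha-\alpha^{\rm har}=O[\nu]$ whenever $d\alpha$ and $d{*}\alpha$ are $O[\nu]$. For the rest of this proof, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(F)$.

**Step 3: the obstruction is visible on each fibre.** We claim that

$$\|\gamma_0\|\le Ce^{-ar},\qquad \|\gamma_0^{\rm har}\|\ge C^{-1}e^{-ar}r^{-1/2}.\tag{5}$$

The first bound follows from (3).

For the second, Serre duality gives a section of $\Omega_X^2(\lceil aE\rceil+Z)|_Z$ that pairs nontrivially with $[f_{jk}]$. Lift it to meromorphic two-forms $\Omega_j$ on the charts. Along $E_i$ these have poles of order at most $\lfloor am_i\rfloor+1$, and their differences have poles of order at most $\lceil am_i\rceil$. After decreasing $\delta$, we get

$$|\Omega_j|\le Ce^{ar},\qquad \Omega_j-\Omega_k=O[\delta-a].$$

Write $\Omega_j=d\log w_j\wedge\eta_j$, with $\eta_j$ holomorphic off $E$ and of size $O(e^{ar})$. Since $d\log w_j=-d\zeta+O[a]$, the forms $\eta_j|_F$ agree up to $O[\delta-a]$. Also $d\eta_j|_F=O[0]$, because $d\eta_j$ has type $(2,0)$ and $F$ is $O[a]$-close to complex.

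Thus $\eta=\sum\chi_j\eta_j|_F$ satisfies $d\eta=O[\delta-a]$ and $*\eta=-i\eta+O[0]$. Consequently

$$\eta-\eta^{\rm har}=O[\delta-a],\qquad \|\eta\|\le Ce^{ar}r^{1/2}.$$

On an ordinary chart along $Z$, let $z_1^{-am-1}g(z_2)\,dz_1\wedge dz_2$ be the leading term of $\Omega_j$. By (3),

$$\beta\wedge\eta=m^{-1}\bar\partial f_j^0\wedge g\,dz_2+o(1),\qquad \bar\beta\wedge\eta=o(1).$$

On the other ordinary charts both products are $o(1)$. The fibre has $m$ sheets over the $z_2$-disc. Hence $\int_F\gamma_0\wedge\eta$ tends to a nonzero constant times the Serre pairing. Since

$$\int_F\gamma_0\wedge\eta=\int_F\gamma_0^{\rm har}\wedge\eta^{\rm har}+o(1),$$

the Cauchy–Schwarz inequality gives (5).

**Step 4: a first correction.** Solve $d{*}dh=-d\gamma_0$ on the fibres. Then $h=O[a]$, and $\|dh\|\le\|\gamma_0\|$ by the Hodge decomposition. Put

$$\rho_1=r+h,\qquad \gamma=d^c\rho_1-d\theta=\gamma_0+d^ch.$$

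Then $dd^c\rho_1=d\gamma=O[a]$. By (4),

$$\gamma|_F=\gamma_0+*dh+O[2a],\qquad d\gamma|_F=O[2a].\tag{6}$$

We next choose a lift $V$ of $\partial_r$. Put $r_i=-m_i\log|z_i|$. Take $\partial_{r_1}$ on an ordinary chart and $(r_1\partial_{r_1}+r_2\partial_{r_2})/(r_1+r_2)$ on a node chart. On overlaps these fields differ by $O(1/r)$, with all derivatives. Glue them and correct by $O[a]$ so that $d\zeta(V)=1$.

In logarithmic coordinates the coefficients of $V$ have first derivatives $O(1/r)$. Together with (3) and (4), this gives the following bounds for Lie derivatives:

$$\mathcal L_V*=O(1/r),\qquad \mathcal L_V\gamma_0=-a\gamma_0+O(e^{-ar}/r).\tag{7}$$

Choose also a lift $V'=JV+O[a]$ of $\partial_\theta$. Put $\xi=(\iota_Vd\gamma)|_F$ and $\xi'=(\iota_{V'}d\gamma)|_F$.

Both flows permute the fibres, so Cartan's formula and (6) give $d\xi,\,d\xi'=O[2a]$. Since $d\gamma$ has type $(1,1)$, (4) gives $\xi'=*\xi+O[2a]$. Hence $\xi=\xi^{\rm har}+O[2a]$.

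On $F$, Cartan's formula and (6) also give

$$\xi=\mathcal L_V\gamma_0+*d(Vh)+(\mathcal L_V*)dh-d(\iota_V\gamma)+O[2a].$$

Taking harmonic parts and using (7), we get $\|\xi^{\rm har}+a\gamma_0^{\rm har}\|\le Ce^{-ar}/r$. By (5),

$$\|\xi^{\rm har}+a\gamma_0^{\rm har}\|=o(\|\gamma_0^{\rm har}\|).\tag{8}$$

**Step 5: positivity.** Fix $a<b<c<2a$, and put

$$\Theta=dd^c\rho_1+b\,d\rho_1\wedge d^c\rho_1=d\gamma+b(dr+dh)\wedge(d\theta+\gamma).$$

The sign of $\Theta^2$ is the sign of the fibrewise two-form

$$\Pi=\tfrac12\iota_{V'}\iota_V\Theta^2|_F=\big(\Theta(V,V')\,\Theta-\iota_V\Theta\wedge\iota_{V'}\Theta\big)|_F.$$

Direct substitution gives

$$\Theta(V,V')=b+O[a],\qquad \Theta|_F=d\gamma+b\,dh\wedge\gamma=O[2a],$$

$$\iota_V\Theta|_F=\xi+b\gamma+O[2a],\qquad \iota_{V'}\Theta|_F=*\xi-b\,dh+O[2a].$$

In particular $\Pi=O[2a]$. Now integrate over $F$. We have $\int_Fd\gamma=0$. The terms containing $dh$ contribute $O[3a]$ by Stokes' theorem, since $\gamma|_F$ and $\xi$ are closed up to $O[2a]$. Therefore, by (5), (6) and (8),

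$$\int_F\Pi=-\langle\xi+b\gamma,\xi\rangle+O[3a]=\big(a(b-a)+o(1)\big)\|\gamma_0^{\rm har}\|^2\ge C^{-1}e^{-2ar}/r.$$

Let $\overline\Pi$ be the constant multiple of the area form of $F$ with the same integral as $\Pi$. Its density is at least $C^{-1}e^{-2ar}/r^2$. Solve $b\,d{*}dh'=\overline\Pi-\Pi$, so that $h'=O[2a]$, and put $\rho=\rho_1+h'$.

Passing from $\rho_1$ to $\rho$ changes $\Theta$ by $O[2a]$, and it changes $\Theta|_F$ by $d{*}dh'+O[3a]$. So the new $\Pi$ equals $\overline\Pi+O[3a]$, which is positive near $E$. The new $\Theta$ is a real $(1,1)$-form with $\Theta^2>0$ and $\Theta(V,JV)>0$. It is therefore positive definite near $E$.

Extend $\rho$ smoothly to $U$ and subtract a large constant. Statements 1 and 2 follow.

**Step 6: statement 3.** We have $dd^c\rho=O[a]$ and $dd^c\rho|_F=O[2a]$. Also $TF$ is $O[a]$-close to the complex line $\ker\partial\rho$. Hence, for every tangent vector $v$ near $E$,

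$$|dd^c\rho(v,Jv)|\le C_\varepsilon e^{\varepsilon\rho}\big(e^{-2a\rho}|v|^2+e^{-a\rho}|v|\,|\partial\rho(v)|\big).$$

Statement 3 near $E$ follows from the arithmetic–geometric mean inequality, (2), and $c<2a$. On the remaining compact set it holds after increasing $C$. ∎

## 4. Holomorphic functions and their approximation

Choose a real effective very ample divisor $H$ whose support is the whole boundary. After replacing $H$ by a multiple, we may assume:

* $1,x,y\in H^0(H)$;
* $H-E$ is globally generated;
* $H^0(H)\cdot H^0(NH+jE)$ spans $H^0((N+1)H+jE)$ for $N\ge1$ and $j=0,1$.

Let $g_j$ be a real basis of $H^0(H)$ containing $1$. Put $G=\sum g_j^2$, and take $\omega=dd^c\log\sum|g_j|^2$.

Let $\mathcal A_N$ be the space of holomorphic sections of $NH$ over $U$, with locally uniform convergence. We regard them as meromorphic functions on $U$. The subspace $\mathcal P_N=\bigcup_kH^0(X,NH+kE)$ consists of polynomials, and every polynomial lies in some $H^0(X,NH)$. Define

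$$|s|_N^2=\frac{|s|^2}{(\sum|g_j|^2)^N},\qquad \|s\|_{N,\phi}^2=\int_U|s|_N^2e^{-2\phi}\,\omega^2.$$

### Weights

Fix $b<b'<c$, and put $\rho^+=\max(\rho,0)$. For $\lambda\in\{b',c\}$ and integers $k\ge1$, let

$$\phi_{\lambda,k}=\int_0^{\rho^+}\frac{ke^{\lambda u}}{k+e^{\lambda u}}\,du=\frac k\lambda\log\frac{k+e^{\lambda\rho^+}}{k+1}.$$

These functions increase with $k$, and

$$\rho^+/2\le\phi_{\lambda,k}\le\min\big(k\rho^+,\,e^{\lambda\rho^+}/\lambda\big).$$

For $\rho>0$, the ratio of the second $\rho$-derivative to the first is $\mu=\lambda k/(k+e^{\lambda\rho})$. Proposition 6(3) therefore gives $dd^c\phi_{\lambda,k}\ge-Ce^{(\lambda-c)\rho}\omega'$.

For $\lambda=b'$, Proposition 6(2) also gives $dd^c\phi_{b',k}\ge0$ where $\mu\ge b$, that is, where $e^{b'\rho}\le k(b'-b)/b$. Taking a maximum with $0$ preserves such bounds across $\rho=0$. Hence there are a constant $A$ and numbers $\varepsilon_k\to0$ such that, on $U$,

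$$dd^c\phi_{c,k}\ge-A\omega',\qquad dd^c\phi_{b',k}\ge-\varepsilon_k\omega'.$$

Call a continuous function $\phi$ on $U$ *admissible* if $dd^c\phi\ge-A\omega'$ and $\phi-k\rho^+$ is bounded for some integer $k\ge0$. Each $\phi_{c,k}$ is admissible. If $k(m)$ increases fast enough, so is each

$$\Phi_m=m\,\phi_{b',k(m)},\qquad\text{and}\qquad m\rho^+/2\le\Phi_m\le me^{b'\rho^+}/b'.\tag{9}$$

For admissible $\phi$, the holomorphic sections of finite norm form the finite-dimensional Hilbert space $\mathcal P_N(\phi)=H^0(X,NH+kE)$. The metric $|\cdot|_Ne^{-\phi-A\psi}$ on $NH+kE$ has locally bounded weights. Its curvature is at least $(N-2A)\omega$ on $U$, and hence on $X$.

Since $\psi$ is bounded, (H) and (OT) apply to the norms $\|\cdot\|_{N,\phi}$ for all $N\ge N_0$. The constants are independent of the admissible weight.

### Approximation

Fix a smooth cutoff $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $R\ge0$ and $s\in\mathcal A_N$, let $P_{\phi,R}s$ be the orthogonal projection of $\chi(\rho-R)s$ onto $\mathcal P_N(\phi)$. By (H) and Proposition 6(1),

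$$\|\chi(\rho-R)s-P_{\phi,R}s\|_{N,\phi}\le C\|e^\rho s\,1_{\{R\le\rho\le R+1\}}\|_{N,\phi}.\tag{10}$$

**Lemma 7.** *For $N\ge N_0$, the space $\mathcal P_N$ is dense in $\mathcal A_N$.*

*Proof.* Let $R>R'>0$. By (9) and (10), the unweighted $L^2$ norm of $s-P_{\Phi_m,R}s$ on $\{\rho<R'\}$ is at most

$$C_{s,R}\exp\big(me^{b'R'}/b'-mR/2\big).$$

Take $R$ large and let $m\to\infty$. ∎

**Lemma 8.** *There are real polynomials $q\ne0$ and $e_1,\dots,e_n$, and real sections $u_j\in\mathcal A_{-1}$, with $q=\sum e_ju_j$.*

*Proof.* Take $N$ large, and let $e_j$ be a real basis of $H^0((N+1)H)$. This basis defines a surjection of sheaves $\mathcal O(-H)^n\to\mathcal O(NH)$.

By Proposition 6(2), (AG) applies to $U$ with the exhaustion $e^{b\rho}$. So the image of $\mathcal A_{-1}^n$ has finite codimension in $\mathcal A_N$. By (1), it contains a nonzero polynomial. Since $E$ and $H$ are real, we may take real or imaginary parts. ∎

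Note that $u_j$, $xu_j$ and $yu_j$ are holomorphic functions on $U$. In particular they are bounded on $K$.

## 5. Positive functionals are automatically continuous

Assume now that $K=K_T$. Let $L$ be a linear functional nonnegative on $T$, extended complex-linearly. For $v\in\mathbb C[x,y]$, put

$$[v]_N=L(G^Nv\bar v)^{1/2},\qquad [v]=[v]_0.$$

Then $[v]_N^2=\sum_{|I|=N}[g_Iv]^2$, where $g_I$ runs over the ordered products of $N$ of the $g_j$. In particular, $[sv]_M\le C_s[v]_{M+N}$ for $s\in H^0(NH)$.

**Proposition 9.** *For every large $N$ there are a compact set $Q\subset U$ and a constant $C$ such that*

$$[sv]\le C\,\sup_Q|s|_N\,[v]_N\qquad(s\in\mathcal P_N,\ v\in\mathbb C[x,y]).$$

To prove this, let $\kappa_N(\phi)\in[0,\infty]$ be the least constant such that

$$\sum_i[s_iv]^2\le\kappa_N(\phi)^2[v]_N^2$$

for all $v$ and all finite $\|\cdot\|_{N,\phi}$-orthonormal systems $(s_i)$ in $\mathcal P_N$. Thus $\kappa_N(\phi)[v]_N$ bounds the Hilbert–Schmidt norm of the map $s\mapsto sv$. If $\phi\le\phi'$, then $\kappa_N(\phi)\le\kappa_N(\phi')$.

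**Lemma 10.** *After increasing $N_0$, we have $\kappa_N(\rho^+)<\infty$ for all $N\ge N_0$.*

*Proof.* Let $P\in E(\mathbb R)$, so that $P\notin\overline K$. We claim that some product $\tau$ of generators of $T$ equals, near $P$, a negative unit times the square of a Laurent monomial in the equations of the boundary.

If both coordinate axes at $P$ are boundary curves, use all the generators. No quadrant lies in $K$.

If only $z_1=0$ is a boundary curve, use the generators that do not vanish identically on $z_2=0$. Each is a unit times a power of $z_1$, and neither half of the axis $z_2=0$ lies in $K$.

In both cases, positivity of the chosen generators is an inconsistent system of affine equations over $\mathbb F_2$ in the signs of the coordinates. Some sum of these equations reads $0=1$. The corresponding product proves the claim.

Choose a real boundary divisor $D$ with $\operatorname{div}\tau+2D\ge0$, with equality along the components through $P$. For large $n$, choose a real section $s\in H^0(nH-D)$ that generates this bundle at $P$. Then $s$ is a polynomial. The function $\tau s^2/G^n$ is negative at $P$, and it is regular on the affine variety $Y=X\setminus\{G=0\}$. Here $G$ is viewed as a section of $2H$, so $Y(\mathbb R)=X(\mathbb R)$ is compact.

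Finitely many such functions define a compact subset of $Y(\mathbb R)$ disjoint from $E$. Let $g_j^-$ be a real basis of $H^0(H-E)$. The function $\sum(g_j^-)^2/G$ is positive on that subset. Apply [Sm1] in $\mathbb R[Y]$ and clear denominators. This gives

$$G^M\Big(C\sum(g_j^-)^2-G\Big)\in T\qquad\text{for all large }M.$$

If $f\in H^0(H+E)$, then $g_j^-f\in H^0(2H)$. Hence

$$[fv]_{M+1}^2\le C\sum_j[g_j^-fv]_M^2\le C_f[v]_{M+2}^2.$$

The products $g_If$ with $|I|=M+1$ span $H^0((M+2)H+E)$. This finite-dimensional space consists exactly of the sections of finite $\|\cdot\|_{M+2,\rho^+}$-norm. ∎

The next lemma uses restriction to the diagonal, an idea taken from the subadditivity theorem of [DEL].

**Lemma 11.** *Let $N\ge N_0$ and $N'\ge N+N_0$. If $\phi$ and $m\phi$ are admissible, then*

$$\kappa_{N'}(m\phi)\le C\big(C\kappa_N(\phi)\big)^m,$$

*with $C$ independent of $m$ and $\phi$.*

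*Proof.* Each $j\phi$ with $0\le j\le m$ is admissible. Apply (OT) to the diagonal of $X\times X$. It shows that the multiplication map

$$\mathcal P_N(\phi)\otimes\mathcal P_{N'-N}(j\phi)\to\mathcal P_{N'}((j+1)\phi)$$

has a linear right inverse of norm at most $C$, namely the minimal extension.

For orthonormal bases $(s_i)$ and $(s_l')$ of the two factors,

$$\sum_{i,l}[s_is_l'v]^2\le\kappa_N(\phi)^2\sum_{|I|=N}\sum_l[g_Is_l'v]^2\le C\kappa_N(\phi)^2\kappa_{N'}(j\phi)^2[v]_{N'}^2.$$

The last step uses that multiplication by $g_I$ is a contraction into $\mathcal P_{N'}(j\phi)$. Thus

$$\kappa_{N'}((j+1)\phi)\le C\kappa_N(\phi)\kappa_{N'}(j\phi).$$

Finally, $\kappa_{N'}(0)<\infty$ by Lemma 10. ∎

**Lemma 12.** *Let $N\ge N_0$. Let $\phi_1\le\phi_2\le\cdots$ be admissible, with $\kappa_N(\phi_k)\le C_0^k$. Let $0\le R_1\le R_2\le\cdots$, and let $\phi:U\to[0,\infty]$ be bounded on $\{\rho\le R_1+1\}$. Suppose that*

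$$\sum_kC_0^k\sup_{R_k\le\rho\le R_{k+1}+1}e^{\rho+\phi-\phi_k}<\infty,$$

*and that $C_0^k\sup_{\rho\ge R_k}e^{j\rho-\phi_k}\to0$ for each fixed $j$. Then $\kappa_N(\phi)<\infty$.*

*Proof.* Put $P_k=P_{\phi_k,R_k}$. By (10),

$$\|P_{k+1}s-P_ks\|_{N,\phi_{k+1}}\le C\|s\|_{N,\phi}\sup_{R_k\le\rho\le R_{k+1}+1}e^{\rho+\phi-\phi_k}.$$

So the Hilbert–Schmidt norms of the maps $s\mapsto(P_1s)v$ and $s\mapsto(P_{k+1}s-P_ks)v$ have sum at most $C[v]_N$.

Each $s\in\mathcal P_N$ satisfies $|s|_N\le C_se^{j\rho}$ for some $j$. By (10) and the second hypothesis, $C_0^k\|s-P_ks\|_{N,\phi_k}\to0$. Hence $[(s-P_ks)v]\to0$. The maps above therefore sum to $s\mapsto sv$. ∎

*Proof of Proposition 9.* We apply Lemmas 11 and 12 twice.

*First application.* The weight $\phi_{c,k}/k$ is admissible and at most $\rho^+$. Lemmas 10 and 11 give $\kappa_{2N_0}(\phi_{c,k})\le C_0^k$. Apply Lemma 12 with

$$\phi_k=\phi_{c,k},\qquad R_k=(\log k)/b',\qquad \phi=e^{b'\rho^+}/b'.$$

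On $\{\rho\le R_{k+1}+1\}$ we have $\rho+\phi\le Ck$. Since $c>b'$, there is $\delta>0$ such that $\phi_k\ge\delta k\log k$ at $\rho=R_k$ for large $k$. Beyond $R_k$, the slope of $\phi_k$ is at least $k/2$. Both hypotheses hold, so

$$\kappa_{2N_0}\big(e^{b'\rho^+}/b'\big)<\infty.$$

*Second application.* By monotonicity, the numbers $\kappa_{2N_0}(\phi_{b',k})$ are bounded uniformly in $k$. For $N\ge3N_0$, Lemma 11 gives $\kappa_N(\Phi_m)\le C_1^m$.

Choose $R>0$ with $e^{R/2}>C_1$, and put $Q=\{\rho\le R+1\}$. Apply Lemma 12 to the weights $\Phi_m$, with every $R_m=R$, with $\phi=0$ on $Q$, and with $\phi=\infty$ elsewhere. The hypotheses follow from $\Phi_m\ge m\rho^+/2$. We obtain $[sv]\le C\|s\|_{L^2(Q)}[v]_N$. ∎

## 6. The moment problem in the gap

An *annihilator* on $K$ is a nonzero signed measure on $K$ whose absolute moments are finite and whose moments all vanish. A set is a set of determinacy exactly when it has no annihilator.

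**Theorem 13.** *In case (III), let $q$ be the polynomial of Lemma 8.*

1. *Every annihilator on $K$ is carried by $\{q=0\}$.*
2. *If $K=K_T$, every functional nonnegative on $T$ is the sum of the moment functional of a measure on $K$ and a functional nonnegative on $T+(q)$.*

*Proof of 1.* Let $\sigma$ be an annihilator. On $K$ we have $|s|\le G^{N/2}\sup_{\overline K}|s|_N$. By Lemma 7, $\sigma$ therefore annihilates the algebra $\mathcal A=\bigcup_N\mathcal A_N$.

Put $u=\sum u_j^2$. The map $(u,xu,yu):K\to\mathbb R^3$ is bounded, and the push-forward of $\sigma$ under it annihilates all polynomials. So this push-forward is zero. The map is injective on $\{u\ne0\}$. Hence $\sigma$ is carried by $K\cap\{u=0\}$, which lies in $\{q=0\}$.

*Proof of 2.* Let $\mathcal D$ be the separated completion of $\mathbb C[x,y]$ for all the seminorms $[\cdot]_N$. Since $[v]_N^2\le[v]\,[v]_{2N}$, it embeds in the Hilbert space completion for $[\cdot]$. Polynomials act continuously on $\mathcal D$, and elements of $T$ act as positive operators.

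*A functional calculus.* For $s\in\mathcal A_N$ with $N$ large, choose $p_k\in\mathcal P_N$ converging to $s$. Apply Proposition 9 to each $g_I(p_k-p_l)$. It shows that

$$\pi(s)v=\lim_k p_kv$$

exists in $\mathcal D$ and does not depend on the choices. The map $\pi$ is linear on $\mathcal A$, real elements give symmetric operators, and

$$\pi(ps)=p\,\pi(s)=\pi(s)\,p,\qquad [\pi(s)v]\le C_s[v]_N$$

for all polynomials $p$.

*Holomorphic functions act boundedly.* Let $f\in\mathcal A_0$ be real. Then $g_If\in\mathcal A_N$ when $|I|=N$. So for every large $N$,

$$[\pi(f)v]_N^2=\sum_{|I|=N}[\pi(g_If)v]^2\le C_N^2[v]_N^2.$$

Repeated use of the Cauchy–Schwarz inequality gives

$$[\pi(f)v]\le[\pi(f)^{2^n}v]_N^{\,2^{-n}}\,[v]^{1-2^{-n}}.$$

Letting $n\to\infty$ shows that $\pi(f)$ is bounded for $[\cdot]$ as well.

Put $B=\sum\pi(u_j)^2$. This operator commutes with polynomials. It is positive and bounded for $[\cdot]$ and for every $[\cdot]_N$ with $N$ large. The operators

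$$xB=\sum\pi(xu_j)\pi(u_j),\qquad yB=\sum\pi(yu_j)\pi(u_j)$$

are also bounded.

*Spectral decomposition.* Suppose $f$ is the pointwise limit of a locally uniformly bounded sequence of polynomials $f_n$ on $\mathbb R$. The spectral theorem, applied in each of these norms, shows that $f_n(B)v$ converges in $\mathcal D$. So $f(B)$ preserves $\mathcal D$ and commutes with polynomials.

Partition $(0,\infty)$ into intervals $I_1,I_2,\dots$, each bounded away from $0$. Put $P_n=1_{I_n}(B)$ and $P_0=1_{\{0\}}(B)$. Then

$$L=\sum_{n\ge0}L_n,\qquad L_n(p)=\langle pP_n1,P_n1\rangle,$$

and every $L_n$ is nonnegative on $T$.

For $n\ge1$, the operator $B$ has a bounded inverse on $P_n\mathcal D$. Hence $x$ and $y$ are bounded there, and they extend to commuting bounded self-adjoint operators on its closure. Their joint spectrum lies in $K$, because each $\tau_i(x,y)$ is a positive operator. So $L_n$ is represented by a measure $\mu_n$ on $K$.

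Since $\sum_nL_n(p^2)=L(p^2)<\infty$, the measure $\sum_{n\ge1}\mu_n$ has all moments finite and represents $L-L_0$.

Finally, $BP_0=0$ gives $\pi(u_j)P_0=0$ for every $j$. Thus $qP_0=\sum e_j\pi(u_j)P_0=0$, and $L_0$ vanishes on $(q)$. ∎

## 7. Proofs of the main results

### Proof of Theorem 1

**3 ⇒ 2.** Suppose $K\cap\Gamma$ is not virtually compact. Then a growth bound on $K\cap\Gamma$ bounds the pole order at every place at infinity. Hence $K\cap\Gamma$ is stable.

**2 ⇒ 1.** This step is close to Schmüdgen's theorem on signed representing measures [Sm3]. We give a direct proof, and we may assume that $K$ is stable.

Let $W_n\subset B_{n+1}(K)^*$ be the image of the finitely supported signed measures $\nu$ on $K$ with

$$\int(1+|x|)^n\,d|\nu|\le2^{-n-2}.$$

This is a convex symmetric neighbourhood of $0$, and its polar lies in $B_n(K)$. By the bipolar theorem, $\overline W_n$ contains the subspace $B_n(K)^\perp$. So does $W_n$, because $\frac12\overline W_n\subset W_n$.

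Since $K$ is infinite, there is a finitely supported signed measure $\sigma_0$ of total variation $1$ that annihilates $B_0(K)$. Inductively, add a signed measure $\nu_n$ as above so that $\sigma_{n+1}=\sigma_n+\nu_n$ annihilates $B_{n+1}(K)$. The limit has finite absolute moments, zero moments, and total variation at least $1/2$. It is an annihilator.

**1 ⇒ 3.** Assume that every $K\cap\Gamma$ is virtually compact. By [PSc], no annihilator on $K$ is carried by an irreducible curve.

The same holds for reducible curves. Indeed, suppose $q\sigma=0$ with $q\ne0$ of least degree, and write $q=q_1q_2$ with $q_1$ irreducible. Then $q_2\sigma$ is an annihilator carried by $\{q_1=0\}$.

Now let $\sigma$ be an annihilator on $K$. The set $K\setminus K_{\rm reg}$ lies in a curve $\{q_0=0\}$. So $q_0\sigma$ is an annihilator on $K_{\rm reg}$. Apply Lemma 5 to $K_{\rm reg}$.

In case (II), disintegrate this annihilator along a nonconstant bounded polynomial, as in [PSm, §8]. By the Weierstrass theorem, almost every fibre measure annihilates all polynomials. The fibres lie on curves, so almost every fibre measure is zero. This is a contradiction.

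Case (III) is excluded by Theorem 13(1). Hence $K_{\rm reg}$ is stable.

**The final assertion.** If the polynomials were not dense in $L^p(\mu)$, duality would give an annihilator $f\mu$. Applying this to $(1+x^2+y^2)\mu$ with $p=2$ shows that $\mu$ is ultradeterminate. It is therefore determinate on $\mathbb R^2$ by [PSm, §3]. ∎

### Proof of Theorem 2

SMP passes from $T$ to $T+(q)$, because $\int q^2\,d\mu=0$ forces $\mu$ to be carried by $\{q=0\}$.

Suppose $K_T$ is stable. Then it is unbounded, so it has interior points. In any representation of $p\in T$, each summand lies between $0$ and $p$ on $K_T$. Each summand therefore belongs to the finite-dimensional space $B_{\deg p}(K_T)$. This gives degree bounds, and SMP fails by [Sc2].

Conversely, suppose $K_T$ is not stable and every $T+(q)$ has SMP. By Lemma 5 we are in case (II) or (III). The fibre theorem gives SMP in case (II), and Theorem 13(2) gives it in case (III). ∎

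### Proof of Corollary 3

By Theorem 1, $K$ is not stable and every $K\cap\Gamma$ is virtually compact. Let $q\ne0$ have distinct irreducible factors $q_i$, and put $\hat q_i=\prod_{j\ne i}q_j$.

Whenever $K\cap\{q_i=0\}$ is infinite, some polynomial $p_i$ is bounded and nonconstant on it [PSm, §9]. The algebra $\mathbb R[x,y]/(q_i,\hat q_i)$ is finite-dimensional. So some nonconstant polynomial in $p_i$ is congruent modulo $q_i$ to a multiple $\tilde p_i$ of $\hat q_i$.

The $\tilde p_i$ are bounded on $K\cap\{q=0\}$, and their common level sets there are finite. The fibre theorem and the compact case give SMP for $T+(q)$. Now apply Theorem 2. ∎

### Proof of Corollary 4

The set $S$ is the closure of its interior, and it is not stable by [MN, §3].

Suppose $S\cap\Gamma$ is not virtually compact for an irreducible curve $\Gamma=\{q=0\}$. Then on every complex branch of $\Gamma$ at infinity we have $x\to\infty$ and

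$$y=\pm x^3+x^{-2}+O(x^{-3}).$$

So $x:\Gamma\to\mathbb C$ is proper, and we may take $q$ monic in $y$, of degree $n\ge1$. The sum of its roots is a polynomial in $x$. But this sum equals $kx^3+nx^{-2}+O(x^{-3})$ for an integer $k$, which is impossible.

Theorem 1 and Corollary 3 now apply. ∎

## 8. The criterion fails in higher dimensions

Fix $\ell>0$ and an irrational number $\alpha$, and put $\varrho=e^{-\ell}$. The quotient

$$W=(\mathbb C^*)^2/\langle(\varrho,\varrho^\alpha)\rangle,$$

with coordinates $(z,w)$, is an algebraic $\mathbb C^*$-bundle over an elliptic curve. Removing the fibre $z=1$ leaves an affine surface with real structure $(z,w)\mapsto(1/\bar z,1/\bar w)$. The component

$$K=\{|z|=|w|=1,\ z\ne1\}$$

of its real locus is a closed semialgebraic subset of some $\mathbb R^d$.

*The set $K$ has no stable semialgebraic subset.* For every $k\in\mathbb Z$, Riemann–Roch gives a nonzero regular function $f_k(z)w^k$ with at most a simple pole along $z=1$. So no two-dimensional subset is stable. A stable one-dimensional subset would give a compact curve in $W$. The pluriharmonic function $\log|w|-\alpha\log|z|$ would be constant on that curve, making it a leaf of $d\log w=\alpha\,d\log z$. But these leaves are copies of $\mathbb C^*$.

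*The set $K$ has an annihilator.* The map $\iota(s)=(e^{is},e^{i\alpha s})\in W$ has period $i\ell$ and is injective on $\mathbb R$. On the strip $0<\operatorname{Im}s<\ell$, put

$$f(s)=\exp\big(-s^2-(1-e^{is})^{-1/2}-(1-\varrho e^{-is})^{-1/2}\big).$$

For every polynomial $p$, the product $f\cdot(p\circ\iota)$ extends continuously to the closed strip and decays rapidly. By Cauchy's theorem, the push-forward under $\iota$ of the complex measure $(f(s)-f(s+i\ell))\,ds$ on $\mathbb R$ annihilates all polynomials. It is nonzero because $|f(s+i\ell)|=e^{\ell^2}|f(s)|$. Its real or imaginary part is an annihilator on $K$.
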